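\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Condensation of exceptional points at the localization transition induced by complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex quasiperiodic potential drives a localization transition whose boundary depends on the phase difference $\Phi$ between its real and imaginary parts. We prove that exceptional points condense on this boundary, as Lee--Yang zeros do at a thermal transition. For the non-Hermitian Aubry--Andr\'e (AA) ring of $N$ sites and every irrational limiting frequency, we establish the transition for each eigenvector and find the limiting distribution of the exceptional points exactly. In the plane of real and imaginary amplitudes, a ring with generic flux has net exceptional-point charge $(1-2\Phi/\pi)N^2+o(N^2)$, spread along the boundary by an equal-area law. On the periodic ring the boundary carries half as much. The mechanism needs no self-duality. For every analytic one-frequency potential, we show that the averaged logarithm of the discriminant is comparable to the mean inverse localization length. Hence every onset of localization attracts order $N^2$ exceptional points.
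\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes waves in one dimension at any strength \cite{Anderson}, whereas the AA model has a transition at a finite, self-dual coupling \cite{AA}. Gain and loss make the potential complex. Wang, Zhang and Song \cite{WZS} observed that an imaginary AA potential is self-dual as well. For the potential
\begin{equation}\label{pot}
2V\cos(2\pi\beta n)+2i\gamma\cos(2\pi\beta n+\Phi)
\end{equation}
their numerical maps of the inverse participation ratio (IPR) showed an interference pattern controlled by $\Phi$.

The position of this boundary is now known. One-sided potentials were solved in Refs.~\cite{Sarnak,Longhi}, and Avila's global theory \cite{Avila} gives Lyapunov exponents and winding numbers for many non-Hermitian quasicrystals \cite{LZC,WWYZ}. Acharya and Datta \cite{AD}, extending an earlier computation for symmetric hopping, obtained in this way the curve
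\begin{equation}\label{bdry}
V^2+\gamma^2+2|V\gamma\sin\Phi|=1
\end{equation}
and compared it with numerical IPR data. Spectra at nonreal coupling have recently been studied in Refs.~\cite{BO,KO}.

A finite ring has no sharp transition, so one may ask which of its singularities build up the curve (\ref{bdry}). In statistical mechanics the answer is the zeros of the partition function \cite{LY}. Exceptional points (EPs), where eigenvalues and eigenvectors coalesce, have been proposed as their quantum counterpart and followed numerically in collective many-body models \cite{Cejnar,Sindelka,Stransky}. For random matrix pencils, Shapiro \cite{Shapiro} studies their distribution through the logarithmic energy of the spectrum, a viewpoint that we share. We know of no earlier result on their distribution at a localization transition. Here we determine it exactly for the potential (\ref{pot}), and we prove that condensation of EPs accompanies the onset of localization for every analytic potential.

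Section~\ref{dual} sets up the ring and proves a uniform bound on its determinants. Section~\ref{loc} establishes the transition for individual eigenvectors. Section~\ref{cond} finds the distribution of EPs, and Sec.~\ref{inter} shows how $\Phi$ shapes it in the $V$--$\gamma$ plane. General potentials are treated in Sec.~\ref{gen}. Section~\ref{concl} is a summary, and three longer derivations are in the Appendix.

\section{Self-duality under complex potential}\label{dual}

Fix any irrational $\beta$ and any sequence of reduced fractions $p/N\to\beta$. Put $\omega=e^{2\pi ip/N}$ and consider
\begin{equation}\label{H}
(H\psi)_n=t\psi_{n+1}+t'\psi_{n-1}+v_n\psi_n,\qquad v_n=a\omega^n+b\omega^{-n},\qquad n\in\mathbb Z/N\mathbb Z.
\end{equation}
The physical ring has $t=e^{i\kappa/N}$ and $t'=e^{-i\kappa/N}$, where the flux $\kappa$ is real. The periodic ring is $\kappa=0$. The potential (\ref{pot}) corresponds to
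\begin{equation}\label{ab}
a=V+i\gamma e^{i\Phi},\qquad b=V+i\gamma e^{-i\Phi},
\end{equation}
and allowing an overall phase in the cosines gives every $(a,b)\in\mathbb C^2$. With $M=\max(|a|,|b|)$, the curve (\ref{bdry}) is $M=1$.

In the basis of plane waves $\omega^{mn}$, the matrix $H$ keeps its form, with $(t,t',a,b)$ replaced by $(b,a,t,t')$. We call this the dual form. We also use Chambers' formula \cite{Chambers} (see \cite{BO} for complex coupling),
\begin{equation}\label{ch}
\det(E-H)=\Delta(E;tt',ab)-t^N-t'^N-a^N-b^N .
\end{equation}
To see it, note that the determinant is homogeneous of degree $N$. It is unchanged when $(a,b)$ or $(t,t')$ is multiplied by $(\omega,\omega^{-1})$. So the only monomials that are not functions of $E$, $tt'$ and $ab$ are the four displayed, whose coefficients are read off by setting the other three couplings to zero.

For a proper arc $I$ of the ring, let $P_I$ be the determinant of $E-H$ restricted to $I$, with $P_\emptyset=1$. It is the upper left entry of a product $A_m(\theta)$ of $m=|I|$ matrices
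\begin{equation*}
A(\theta)=\begin{pmatrix}E-ae^{i\theta}-be^{-i\theta}&-tt'\\1&0\end{pmatrix},
\end{equation*}
taken along the rotation by $2\pi p/N$. Moreover $\tr A_N(\theta)=\Delta-a^Ne^{iN\theta}-b^Ne^{-iN\theta}$.

We rely on four published facts.
\begin{itemize}
\item[(F1)] The top Lyapunov exponent of an analytic one-frequency matrix cocycle, invertible or not, is jointly continuous in frequency and cocycle at each irrational frequency (Theorem 1.5 of \cite{AJS}, extending \cite{BJ}). At frequency $p/N$ it is the $\theta$-average of $N^{-1}\log(\text{spectral radius of }A_N)$.
\item[(F2)] At irrational frequency, if the exponent is less than $\ell$, then $\sup_\theta\|A_m\|<e^{\ell m}$ for some $m$ \cite{Furman}.
\item[(F3)] A sequence of (pluri)subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. The limit dominates the upper limit of that subsequence at every point \cite{Horm}. In particular, convergence in measure implies convergence in $L^1_{\rm loc}$.
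\item[(F4)] Subharmonic functions converging in $L^1_{\rm loc}$ of a planar domain also converge in $L^1_{\rm loc}$ on the real axis \cite{Horm}. This follows from the Riesz decomposition, since $\zeta\mapsto\log|\cdot-\zeta|$ is continuous into $L^1_{\rm loc}(\mathbb R)$.
\end{itemize}

\textbf{Lemma.} \emph{Let $R=\max(|t|,|t'|,|a|,|b|)$. For each $\epsilon>0$ there is $C_\epsilon$ such that, for all large $N$, all complex couplings, every eigenvalue $E$ of $H$ and every proper arc $I$,}
\begin{equation}\label{growth}
|P_I|\le C_\epsilon(Re^\epsilon)^{|I|}.
\end{equation}

\emph{Proof.} By homogeneity take $R=1$, so that $|E|\le4$. If the claim fails, choose counterexamples with $N\to\infty$, with constants tending to infinity, and with convergent $(E,t,t',a,b)$. By (\ref{ch}), $|\tr A_N(\theta)|\le6$ for real $\theta$. Also $|\det A_N|\le1$. The exponent at $p/N$ is therefore at most $N^{-1}\log7$, and by (F1) the limiting cocycle has exponent at most $0$. By (F2), $\sup_\theta\|A_m\|<e^{\epsilon m}$ for some $m$. This inequality persists for nearby frequencies and parameters. Submultiplicativity then gives (\ref{growth}) along the sequence, a contradiction. $\square$

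In particular $|P_I|\le e^{o(N)}R^{|I|}$, uniformly in the couplings.

\section{Localization transition on the ring}\label{loc}

We first show that $M=1$ is the transition for every eigenvector. Let $\psi$ be a normalized eigenvector of the physical ring, $\hat\psi$ its Fourier transform, and ${\rm IPR}=\sum_n|\psi_n|^4$. Distances are measured along the ring.

\textbf{Theorem 1.} \emph{Fix $(a,b)$. The following hold uniformly over $\psi$ and $\kappa$.}
\begin{itemize}
\item[(i)] \emph{If $M>1$, there is a set $Z$ of one or two sites with $|\psi_n|\le e^{o(N)}M^{-\dist(n,Z)}$. If also $|a|\ne|b|$, one site suffices and $|\psi_n|+|\psi_{n+1}|=e^{o(N)}M^{-\dist(n,Z)}$.}
\item[(ii)] \emph{If $M<1$, there is a set $Z$ of one or two momenta with $|\hat\psi_m|\le e^{o(N)}M^{\dist(m,Z)}$, and ${\rm IPR}\to0$.}
\item[(iii)] \emph{If $M>1$, $|a|\neq|b|$ and $\dist(jp/N,\mathbb Z)\ge c\,j^{-\tau}$ for $0<j<N$, with fixed $c,\tau>0$, then the IPR is bounded away from zero.}
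\end{itemize}

The hypothesis in (iii) holds for the convergents of any Diophantine $\beta$, including the golden mean used in \cite{WZS}.

\emph{Proof.} For now allow any hopping with $\sigma=\max(|t|,|t'|)<M$. Apply $\partial=a\partial_a-b\partial_b$ once and twice to (\ref{ch}). Let $m_Z$ be the principal minor of $E-H$ with the sites of $Z$ deleted. Then
\begin{align*}
N(a^N-b^N)&=\sum_n(\partial v_n)\,m_{\{n\}},\\
N^2(a^N+b^N)&=\sum_nv_n\,m_{\{n\}}-\sum_{n\ne n'}(\partial v_n)(\partial v_{n'})\,m_{\{n,n'\}}.
\end{align*}
One of $|a^N\mp b^N|$ is at least $M^N$, while $|v_n|$ and $|\partial v_n|$ are at most $2M$. Hence $|m_Z|\ge M^{N-|Z|}/6$ for some $Z$ of one or two sites. If $|a|\ne|b|$ and $N$ is large, the first identity alone supplies a single site.

The minor $m_Z$ is the product of $P_I$ over the arcs complementary to $Z$. By the Lemma, each factor satisfies $|P_I|\ge e^{-o(N)}M^{|I|}$. For $n$ in the open arc $I=(l,r)$, Cramer's rule gives
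\begin{equation}\label{cramer}
\psi_n=\frac{t'^{\,n-l}P_{(n,r)}\psi_l+t^{\,r-n}P_{(l,n)}\psi_r}{P_I}.
\end{equation}
Using the Lemma again, we obtain
\begin{equation*}
|\psi_n|\le e^{o(N)}(\sigma/M)^{\dist(n,Z)}\max_Z|\psi| .
\end{equation*}
This is the upper bound in (i). It also shows that $\max_Z|\psi|\ge e^{-o(N)}$. The physical $m$-step transfer matrices are unimodular, with norm at most $e^{o(N)}M^m$, and this gives the lower bound.

The same argument applied to the dual form proves the bound in (ii). Thus $\hat\psi$ is exponentially small outside $o(N)$ momenta, and ${\rm IPR}\le\|\psi\|_\infty^2\le\|\hat\psi\|_1^2/N\to0$. Part (iii) is proved in Appendix~A by Jitomirskaya's interpolation method \cite{Jit}. $\square$

\section{Condensation of exceptional points}\label{cond}

Let $E_1,\dots,E_N$ be the eigenvalues, and define the discriminant and its free energy by
\begin{equation*}
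\D_N=\prod_{i<j}(E_i-E_j)^2,\qquad F_N=N^{-2}\log|\D_N|.
\end{equation*}
The discriminant is a polynomial of degree at most $N(N-1)$ in $(a,b)$. We always count its zeros with multiplicity.

These zeros are true EPs. If an eigenspace is two-dimensional, the adjugate of $E-H$ vanishes, and so do all first derivatives of $\det(E-H)$. By (\ref{ch}) this forces both $a^N=b^N$ and $\kappa\in\pi\mathbb Z$. In every other case a multiple eigenvalue carries a Jordan block.

\textbf{Theorem 2.} \emph{Fix $\kappa$, and write $\ell_a=\log|a|$ and $\ell_b=\log|b|$.}
\begin{itemize}
\item[(i)] \emph{If $\kappa\notin\pi\mathbb Z$, then $F_N\to F=\max(0,\ell_a,\ell_b)$ in $L^1_{\rm loc}(\mathbb C^2)$.}
\item[(ii)] \emph{Let $\kappa\notin\pi\mathbb Z$ and $(a,b)=z(a_0,b_0)$, where $\max(|a_0|,|b_0|)=1$ and $|a_0^N-b_0^N|\ge e^{-o(N)}$. Then the $N(N-1)$ EPs in the $z$ plane become uniformly distributed on the transition circle $|z|=1$.}
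\item[(iii)] \emph{If $\kappa=0$, then $F_N\to F$ in $L^1_{\rm loc}(\mathbb C^2)$, where}
\begin{equation}\label{harm}
F=\log M\quad(M\ge1),\qquad F=\frac{\ell_a\ell_b}{2(\ell_a+\ell_b)}\quad(M<1).
\end{equation}
\end{itemize}

The condition in (ii) is automatic when $|a_0|\ne|b_0|$. For in-phase potentials, $(a_0,b_0)=(e^{i\theta},e^{-i\theta})$, it holds for almost every $\theta$.

\emph{Proof.} Take $t=he^{i\kappa/N}$ and $t'=he^{-i\kappa/N}$ with complex $h$. Then $\D_N(h,a,b)$ is homogeneous of degree $N(N-1)$. We have $|\D_N|=\prod_j|\Delta'(E_j)|$, where the prime is $\partial_E$, and $\Delta'$ is a sum of $N$ determinants $P_I$ with $|I|=N-1$. The Lemma therefore gives
\begin{equation}\label{up}
|\D_N(h,a,b)|\le e^{o(N^2)}\max(|h|,|a|,|b|)^{N(N-1)}
\end{equation}
uniformly.

This bound is attained, up to $e^{o(N^2)}$, at three points. If $h=0$, the eigenvalues are $X+Y$ with $X=a\omega^j$ and $Y=b\omega^{-j}$. Since $\Delta(X+Y)=X^N+Y^N$ at fixed $XY$, we get $\Delta'=N(X^N-Y^N)/(X-Y)$. Duality gives the same formula when $a=b=0$. Hence
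\begin{equation}\label{vert}
|\D_N(0,1,0)|=|\D_N(0,0,1)|=N^N,\qquad|\D_N(1,0,0)|\ge|N\sin\kappa|^N.
\end{equation}

On the bidisc $M<1$, the function $F_N$ is plurisubharmonic and at most $o(1)$. Its mean is at least its value at the center, which is at least $-o(1)$ when $\kappa\notin\pi\mathbb Z$. So $\int|F_N|\to0$ there. On the region $|a|>\max(1,|b|)$ we write
\begin{equation*}
F_N=(1-N^{-1})\ell_a+N^{-2}\log|\D_N(1/a,1,b/a)|
\end{equation*}
and repeat the argument on the bidisc of the variables $(1/a,b/a)$. The region $|b|>\max(1,|a|)$ is symmetric. These three regions cover $\mathbb C^2$ up to a null set, which proves (i). The two outer regions need no condition on $\kappa$, so (iii) is also proved for $M>1$.

For (ii), use the discs $|z|<1$ and $|1/z|<1$. At the center of the second, $|\D_N(0,a_0,b_0)|\ge(N|a_0^N-b_0^N|/2)^N$. Hence $F_N\to\log\max(1,|z|)$ in $L^1_{\rm loc}(\mathbb C)$, and taking Laplacians proves the claim.

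On the periodic ring the last bound in (\ref{vert}) is useless, because opposite momenta are degenerate. Appendix~B resolves these degeneracies and completes (iii). $\square$

By (i), the normalized EP curve in $\mathbb C^2$ converges to the current $dd^cF$. This current is carried by the phase boundary $M=1$ and by the wall $|a|=|b|>1$, where the two Fourier components exchange dominance.

\section{Interference effect on exceptional points}\label{inter}

We return to real $V$ and $\gamma$, with fixed $0<\Phi<\pi/2$. The other values with $\sin2\Phi\ne0$ reduce to these by $\Phi\to-\Phi$ and $(\gamma,\Phi)\to(-\gamma,\Phi+\pi)$. On this plane $\D_N$ is not holomorphic, and an isolated zero has a signed charge, the winding number of $\D_N$ around it \cite{Yang}. To allow for nonisolated zeros as well, we define the charge density as the distribution
\begin{equation*}
q_N=\frac{1}{2\pi}\,d\Omega_N,\qquad\Omega_N=\im\frac{d\D_N}{\D_N}.
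\end{equation*}
The form $\Omega_N$ is locally integrable, since on a line its absolute integral is at most $\pi N^2$. The distribution $q_N$ is supported on the zeros of $\D_N$, and an isolated zero contributes its winding number.

\textbf{Theorem 3.} \emph{Let $\kappa\notin\pi\mathbb Z$ or $\kappa=0$, and let $F$ be as in Theorem 2. In the sense of distributions on the $V$--$\gamma$ plane,}
\begin{equation}\label{Om}
\frac{q_N}{N^2}\to\frac{d\Omega}{2\pi},\qquad\Omega=\frac{\partial F}{\partial\ell_a}\,d\arg a+\frac{\partial F}{\partial\ell_b}\,d\arg b .
\end{equation}
\emph{For $\kappa\notin\pi\mathbb Z$ the limit is the measure}
\begin{equation}\label{kepler}
\frac{\cos\Phi}{2\pi}\,(V\,d\gamma-\gamma\,dV)\quad\text{on the curve (\ref{bdry}), oriented counterclockwise.}
\end{equation}
\emph{Its total mass is $1-2\Phi/\pi$. For $\kappa=0$ the curve carries one half of (\ref{kepler}), and its exterior carries nothing.}

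Thus the charge on a boundary arc is asymptotic to $N^2\cos\Phi/\pi$ times the area of the sector that the arc subtends at the origin. In particular, every point of the boundary is a limit of EPs with real $V$ and $\gamma$.

\emph{Proof.} Since $\sin\Phi\ne0$, Eq.~(\ref{ab}) makes $(V,\gamma)$ linear coordinates on $\mathbb C^2$. For a test function $\chi\ge0$ on $\mathbb C$, the integral $\int\chi(V)F_N(V,\gamma)\,d^2V$ is subharmonic in complex $\gamma$. By Theorem 2 it converges in $L^1_{\rm loc}(\mathbb C)$, and by (F4) also on the real $\gamma$ axis. Take a countable dense family of $\chi$ and use (F3). Every subsequence then has a further subsequence along which
\begin{equation*}
F_N(\cdot,\gamma)\to F(\cdot,\gamma)\ \text{ in }L^1_{\rm loc}(\mathbb C)\quad\text{for almost every real }\gamma .
\end{equation*}

Fix such a $\gamma\ne0$. Let $\nu_N$ be $N^{-2}$ times the counting measure of the complex zeros of $\D_N(\cdot,\gamma)$. It has mass at most $1$ and converges vaguely to the Riesz measure $\nu$ of $F(\cdot,\gamma)$. This function is continuous. It is smooth away from the circles $|a|=1$ and $|b|=1$, the line $\operatorname{Re}V=0$, and the two nonreal points where $ab=0$. These sets meet the real axis in finitely many points, so $\nu(\mathbb R)=0$.

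For a test function $\varphi$ on $\mathbb R$, put $K(\zeta)=\int\varphi(V)\im(V-\zeta)^{-1}dV$. It is bounded by $\pi\|\varphi\|_\infty$, is continuous off $\mathbb R$, and vanishes at infinity. Therefore
\begin{equation*}
N^{-2}\!\int\varphi\,\im\frac{\partial_V\D_N}{\D_N}\,dV=\int K\,d\nu_N\ \longrightarrow\ \int K\,d\nu=\int\varphi\,\im(2\partial_VF)\,dV .
\end{equation*}
Here $\partial_V$ is the holomorphic derivative. The last equality holds because $F=\log|V|+O(1)$ at infinity, so that $F$ is the logarithmic potential of $\nu$ plus a constant.

Dominated convergence in $\gamma$ now gives convergence of the $dV$ component of $N^{-2}\Omega_N$. The limit does not depend on the subsequence. Exchanging the roles of $V$ and $\gamma$ treats the $d\gamma$ component. Since $\im(da/a)=d\arg a$, and likewise for $b$, we obtain (\ref{Om}).

For $\kappa\notin\pi\mathbb Z$, the form $\Omega$ vanishes inside the boundary. Outside, it is $d\arg a$ or $d\arg b$, according to whether $|a|$ or $|b|$ is larger. These outer regions meet along the coordinate half-axes, where both arguments are constant, so no charge arises there. From (\ref{ab}),
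\begin{equation*}
|a|^2\,d\arg a=|b|^2\,d\arg b=\cos\Phi\,(V\,d\gamma-\gamma\,dV).
\end{equation*}
Hence the jump of $\Omega$ across $M=1$ gives (\ref{kepler}). In each quadrant the dominant coefficient turns through the angle $\pi/2-\Phi$, which gives the total mass.

For $\kappa=0$ the exterior is unchanged. At a boundary point with $\ell_a=0>\ell_b$, the inner limit of $(\partial F/\partial\ell_a,\partial F/\partial\ell_b)$ is $(1/2,0)$ by (\ref{harm}). The arcs with $\ell_b=0$ are symmetric, so the jump is halved. $\square$

\section{General analytic potential}\label{gen}

We now give up self-duality. Let $v(z,\theta)$ be holomorphic for $z$ in a planar domain and $|\im\theta|<2h_0$, and $2\pi$-periodic in $\theta$. In (\ref{H}) take physical hopping and $v_n=v(z,\theta+2\pi np/N)$. This class includes real and imaginary parts with different harmonics, and models with mobility edges.

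Let $L(z,E)\ge0$ be the Lyapunov exponent, or inverse localization length, of the infinite chain with frequency $\beta$. Write $\langle\cdot\rangle$ for the uniform average over real $\theta$ and $\kappa$, and put
\begin{equation*}
\bar F_N(z)=N^{-2}\langle\log|\D_N|\rangle,\qquad\Lambda_N(z)=\Big\langle\frac1N\sum_jL(z,E_j)\Big\rangle .
\end{equation*}
We define the extended phase $U$ as the interior of the set of $z$ where $\Lambda_N(z)\to0$. For $\kappa\notin\pi\mathbb Z$ every zero of $\D_N$ is again an EP. Indeed, a two-dimensional eigenspace would make the unimodular monodromy matrix equal to $e^{i\kappa}$ times the identity.

\textbf{Theorem 4.} \emph{For each $z$ there is an integer $d\ge1$ such that}
\begin{equation}\label{two}
\frac{\Lambda_N(z)}{2d}-o(1)\le\bar F_N(z)\le\Lambda_N(z)+o(1).
\end{equation}
\emph{For a trigonometric polynomial, $d$ can be taken to be its degree. Consequently:}
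\begin{itemize}
\item[(i)] \emph{The mean number of EPs in any compact subset of $U$ is $o(N^2)$.}
\item[(ii)] \emph{For every disc $B$ in the domain that is centered on $\partial U$, there is $c>0$ such that the mean number of EPs in $B$ is at least $cN^2$ for infinitely many $N$. This holds for all large $N$ if $\liminf\Lambda_N>0$ at some point of $B$.}
\end{itemize}

\emph{Proof.} Inequality (\ref{two}) is derived in Appendix~C. The functions $\bar F_N$ are subharmonic and locally uniformly bounded above, and $\nabla^2\bar F_N/2\pi$ is $N^{-2}$ times the mean density of EPs. On $U$ they tend to $0$ pointwise, hence in $L^1_{\rm loc}$. This proves (i).

For (ii), suppose that the mean number in $B$ is $o(N^2)$ along some sequence. By (\ref{two}) and (F3), every subsequence has a further subsequence on which $\bar F_N$ converges in $L^1_{\rm loc}(B)$. The limit is harmonic and vanishes on the nonempty open set $U\cap B$, so it vanishes identically. By (F3) and the lower bound in (\ref{two}), $\Lambda_N\to0$ at every point of $B$ along the sequence. For the full sequence this would put the center of $B$ in $U$, which is false. For a subsequence it contradicts $\liminf\Lambda_N>0$. $\square$

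Such a boundary always exists for $v=zv_0(\theta)$ with $v_0$ a nonconstant trigonometric polynomial. The set $U$ is bounded, by Herman's inequality $L\ge\log|z|-C$ \cite{Herman}, and Appendix~C shows that it contains $0$.

\section{Conclusion}\label{concl}

We have identified the finite-size singularities behind localization by a complex quasiperiodic potential. The results hold for every irrational limiting frequency, except that the lower bound on the IPR needs a Diophantine condition.
(i) Every eigenvector of the complex AA ring is localized in position for $M>1$ and in momentum for $M<1$.
(ii) The EPs have an explicit limiting distribution. With generic flux, their net charge in the $V$--$\gamma$ plane condenses on the interference boundary by an equal-area law, and its total is linear in $\Phi$.
(iii) For every analytic potential, order $N^2$ EPs accumulate wherever the extended phase ends.

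Our statements concern rings with rational approximants, and we make no claim about the spectral type of the infinite chain. Theorem 3 counts EPs with signs. For general potentials, the exact value of $\bar F_N$ between the two bounds in (\ref{two}) remains open.

\section*{Appendix}

\subsection*{A. Lower bound on the IPR}

Assume $|a|>\max(1,|b|)$, the other case being symmetric. Translate and rescale so that $|\psi_0|=\|\psi\|_\infty=1$. Translation changes only the arguments of $a$ and $b$. Take a large $n\le N/2$ and put $m=2\lfloor n/2\rfloor$.

Consider the arcs $I_l=[l,l+m-1]$. Choose $m/2+1$ consecutive values of $l$ for which $I_l$ contains $0$, and $m/2$ consecutive values for which it contains $n$. This can be done so that the marked site is at least $m/4-2$ from both ends. The $m+1$ values of $l$ are distinct modulo $N$ and differ by at most $3m$.

Put $\eta_l=e^{2\pi i(l+(m-1)/2)p/N}$ and $y_l=a\eta_l+b/\eta_l$. Reflecting the arc exchanges $a\eta_l$ and $b/\eta_l$. Hence $P_{I_l}=Q(y_l)$ for a single polynomial $Q$ of degree $m$, whose leading coefficient is $\pm1$. Lagrange interpolation gives
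\begin{equation*}
1\le\sum_l\frac{|P_{I_l}|}{\prod_{l'\ne l}|y_l-y_{l'}|},\qquad|y_l-y_{l'}|=|\eta_l-\eta_{l'}|\,\Big|a-\frac{b}{\eta_l\eta_{l'}}\Big| .
\end{equation*}

By the Erd\H os--Tur\'an inequality \cite{KN}, the points $\eta_l$ of each block have discrepancy $O(m^{-\delta})$ for some $\delta>0$. Apply Koksma's inequality \cite{KN} to the logarithms of the two factors. The first may be truncated at a level of order $m^{-\tau}$ without changing the terms $l'\ne l$. It then has variation $O(\log m)$ and nonnegative mean. The second is smooth and has mean $\log|a|$. Each denominator is therefore at least $|a|^me^{-o(m)}$, and so is $|P_{I_l}|$ for some $l$.

By (\ref{growth}) and (\ref{cramer}), $|\psi|\le|a|^{-m/5}<1$ at the marked site of that arc, once $n$ exceeds a constant. That site cannot be $0$, so $|\psi_n|\le|a|^{-m/5}$. Negative $n$ is treated in the same way. Thus $\|\psi\|_2$ is bounded, and ${\rm IPR}\ge\|\psi\|_2^{-4}$.

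\subsection*{B. The periodic ring}

Let $\kappa=0$, $s=ab$, $\xi=a^N+b^N$ and $\Delta_s(E)=\Delta(E;1,s)$. Let $2+\xi_j(s)$, $1\le j<N$, be the critical values of $\Delta_s$. By (\ref{ch}),
\begin{equation*}
|\D_N|=N^N|Q(\xi,s)|,\qquad Q(\xi,s)=\prod_j\big(\xi-\xi_j(s)\big),
\end{equation*}
and $Q$ is a polynomial in both variables. Every pair with $|\xi|,|s|\le1$ arises from couplings with $M\le2^{1/N}$. By (\ref{up}) and Cauchy's estimate, the coefficients of $Q$ in $\xi$ are at most $e^{o(N^2)}$ for $|s|\le1$.

\emph{Critical values near $s=0$.} The polynomial $\Delta_0(2\cos\vartheta)=2\cos N\vartheta$ has simple critical points, so each $\xi_j$ is holomorphic near $0$. We claim that
\begin{equation}\label{xi}
\xi_j(s)=C_js^{k_j}\big(1+O(s)\big),\qquad|C_j|=e^{o(N)},
\end{equation}
where the $o(N)$ is uniform in $j$. At the critical points with $\Delta_0=-2$, this holds with $k_j=0$ and $C_j=-4$.

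The other critical points are $E_0=\omega^m+\omega^{-m}$ with $1\le m<N/2$. For these put $k=\min(2m,N-2m)$. In the dual form, deleting the sites $\pm m$ leaves arcs $I$ and $J$ with $k-1$ and $N-k-1$ sites. Take the Schur complement onto the two deleted sites. By reflection symmetry its diagonal entries are equal, to $u=E-E_0+O(s)$, say. The product of its off-diagonal entries is
\begin{equation*}
\Big(\frac{a^k}{P_I}+\frac{b^{N-k}}{P_J}\Big)\Big(\frac{b^k}{P_I}+\frac{a^{N-k}}{P_J}\Big).
\end{equation*}
Comparison with (\ref{ch}) gives
\begin{equation*}
\Delta_s(E)-2=P_IP_J\,u^2-s^k\frac{P_J}{P_I}-s^{N-k}\frac{P_I}{P_J}.
\end{equation*}
At $(E,s)=(E_0,0)$ the numbers $P_I$ and $P_J$ are real. They are at most $e^{o(N)}$ by the Lemma, and their product has modulus $|\Delta_0''(E_0)|/2\ge N^2/4$. So both have modulus $e^{o(N)}$.

The nearby critical point has $u=O(s^k)$. This proves (\ref{xi}) with $k_j=k$ and $C_j=-P_J/P_I$ if $k<N/2$. If $k=N/2$, then $C_j=-P_J/P_I-P_I/P_J$, and the two terms have the same sign.

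\emph{Upper bound.} The coefficient of $\xi^{N-1-r}$ in $Q$ vanishes at $s=0$ to order at least the sum of the $r$ smallest $k_j$. For $M<1$, the Schwarz lemma and $|\xi|\le2M^N$ yield
\begin{equation*}
|\D_N|\le e^{o(N^2)}\,\Pi_N,\qquad\Pi_N=\prod_j\max\big(M^N,|s|^{k_j}\big).
\end{equation*}

\emph{Lower bound.} Fix $1>|a|>|b|>0$. Put $k_*=N\ell_a/(\ell_a+\ell_b)$ and $g=2\lfloor k_*\rfloor+1$. Then $g<N$ for large $N$. Replace $(a,b)$ by $(\zeta^ga,\zeta^{2N-g}b)$. As $\zeta\to0$, the quantity $\xi$ has order $Ng$ and $\xi_j$ has order $2Nk_j$. These orders never agree, because $g$ is odd. The term $\xi_j$ dominates exactly when $k_j\le k_*$, that is, when $|s|^{k_j}\ge|a|^N$.

The lowest nonzero coefficient of $\D_N$ in $\zeta$ therefore has modulus $e^{o(N^2)}\Pi_N$. By Jensen's formula, the mean of $\log|\D_N|$ over $|\zeta|=1$ is at least $\log\Pi_N-o(N^2)$. The same is then true of its mean over the torus of fixed $|a|$ and $|b|$.

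\emph{Limit.} There are $N/2+O(1)$ nonzero $k_j$, and the numbers $2k_j/N$ equidistribute on $[0,1]$. Hence
\begin{equation*}
N^{-2}\log\Pi_N\to\frac12\int_0^1\max\Big(\ell_a,\frac{w(\ell_a+\ell_b)}2\Big)dw=\frac{\ell_a\ell_b}{2(\ell_a+\ell_b)} .
\end{equation*}
The two bounds give $L^1$ convergence on each such torus, and by symmetry on those with $|b|>|a|$. So $F_N\to F$ in measure, and (F3) completes the proof of Theorem 2(iii).

\subsection*{C. Proof of inequality (\ref{two})}

The lower bound rests on showing that most eigenvalues lie in clusters of size at most $2d$. Goldstein and Schlag \cite{GS} proved local bounds of this kind for self-adjoint Dirichlet problems.

\emph{Preliminaries.} Fix $z$ and drop it from the notation. Put $x=N\theta$ and
\begin{equation*}
g(E,x)=\det(E-H)=\tr A_N-2\cos\kappa .
\end{equation*}
This function is $2\pi$-periodic in $x$, by cyclicity of the trace. For $|\im x|\le h_0N$ the eigenvalues are bounded by a constant $K$, and $|g|\le e^{K'N}$ for $|E|\le K+1$. So the $l$th Fourier coefficient of $g$ is at most $e^{N(K'-h_0|l|)}$. Choose $d\ge1$ with $h_0(d+1)\ge K'+1$. On the real axis, $g$ is then a trigonometric polynomial of degree $d$ in $x$, up to an error $O(e^{-N})$. There is no error if $v$ itself has degree $d$.

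Fix a small $\epsilon>0$, with $6d\epsilon<1$. By (F1), (F2) and compactness, as in the Lemma, there is $\rho\in(0,1)$ such that, for large $N$ and $|E_0|\le K$,
\begin{equation}\label{Ca}
|g(E,x)|\le e^{N(L(E_0)+\epsilon)}\qquad\text{if }|E-E_0|\le\rho,\ |\im x|\le1 .
\end{equation}
The spectral radius of $A_N$ is at most $|\tr A_N|+1$. Hence (F1) also gives
\begin{equation}\label{Cb}
\max_{x\in\mathbb R}|g(E_0,x)|\ge e^{N(L(E_0)-\epsilon)}\qquad\text{if }L(E_0)>2\epsilon .
\end{equation}
Since $|\D_N|=\prod_j|\partial_Eg(E_j,x)|$, Cauchy's estimate and (\ref{Ca}) prove the upper bound in (\ref{two}).

\emph{Step 1: reduction to critical values.} Let $c_i$ be the critical points of $g(\cdot,x)$. They do not depend on $\kappa$, and $|\D_N|=N^N\prod_i|g(c_i,x)|$. The $\kappa$-average of the negative part of $\log|w-2\cos\kappa|$ is bounded uniformly in $w\in\mathbb C$. Therefore
\begin{equation}\label{Cc}
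\langle\log|\D_N|\rangle\ge\Big\langle\sum_i\log^+|g(c_i,x)|\Big\rangle-O(N).
\end{equation}
For the same reason, $|\D_N|\ge e^{-N^2}$ at $x=0$, outside a set of $\kappa$ of measure $O(1/N)$. We discard that set.

\emph{Step 2: analytic branches.} Since $|\D_N|\le(2K+1)^{N^2}$ for $|\im x|\le h_0N$, Jensen's formula shows that $\D_N$ has $O(N^2)$ zeros in $|x|\le10$. Tile $[0,2\pi]$ by intervals $B$ of length $2r$, with $r$ comparable to $e^{-3\epsilon N}$. Discard those whose center $x_0$ is within $N^{-3}$ of a zero. Their total length is $O(1/N)$.

For each remaining interval, every $E_j(x)$ is holomorphic and bounded on $|x-x_0|<N^{-3}$. With $E_0=E_j(x_0)$, it follows that $|E_j(x)-E_0|=O(N^3r)$ for $|x-x_0|\le3r$.

\emph{Step 3: a derivative of low order is large.} Suppose that $L_0=L(E_0)>2\epsilon$, and put
\begin{equation*}
S(x)=\max_{1\le i\le2d}|\partial_E^ig(E_j(x),x)| .
\end{equation*}
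By (\ref{Ca}), $S\le e^{N(L_0+2\epsilon)}$ for $|x-x_0|\le3r$. The maximum of a trigonometric polynomial of degree $d$ on $B$ is at least $c_dr^{2d}$ times its global maximum. So (\ref{Cb}) gives
\begin{equation*}
\max_B|g(E_0,\cdot)|\ge c\,r^{2d}e^{N(L_0-\epsilon)} .
\end{equation*}
On the other hand, Taylor expansion about the root $E_j(x)$ gives
\begin{equation*}
|g(E_0,x)|\le C\,S(x)+C_\epsilon(N^3r)^{2d+1}e^{N(L_0+\epsilon)} .
\end{equation*}
The last term is negligible by the choice of $r$. Hence $\max_BS\ge e^{N(L_0-(6d+2)\epsilon)}$.

If $u\le0$ is subharmonic on $|x-x_0|<3r$, the mean of $|u|$ over $B$ is at most an absolute constant times $|\max_Bu|$. This follows from (F3) and (F4) by scaling. Apply it to $u=\log S-N(L_0+2\epsilon)$, and put $\eta=\sqrt\epsilon$. By Markov's inequality,
\begin{equation}\label{Cd}
S(x)\ge e^{N(L_0-\eta)}
\end{equation}
outside a fraction $O(\eta)$ of $B$, with a constant depending only on $d$. Call the index $j$ good at $x$ if $L_0>2\epsilon$ and (\ref{Cd}) holds.

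\emph{Step 4: counting clusters.} Let $j$ be good, put $r_1=e^{-3\eta N}$, and let $T$ be the Taylor polynomial of degree $2d$ of $g(\cdot,x)$ at $E_j(x)$. Since $T$ has at most $2d$ zeros, there is a circle about $E_j(x)$, of radius between $r_1/2$ and $r_1$, on which $|T|\ge c_dr_1^{2d}S(x)$. The Taylor remainder there is $O(r_1^{2d+1}e^{N(L_0+\epsilon)})$, which is negligible in comparison. By Rouch\'e's theorem the circle encloses at most $2d$ eigenvalues. Moreover $|g|>e^{N(L_0-(6d+2)\eta)}$ on it.

For $0<w<L_0-(6d+2)\eta$, the component of $\{E:|g|<e^{Nw}\}$ containing $E_j(x)$ therefore contains at most $2d$ eigenvalues. By the Riemann--Hurwitz formula, the number of components is one plus the number of critical points with $|g(c_i,x)|\ge e^{Nw}$. Integrating over $0<w<\max_{|E|\le K}L(E)$, we find
\begin{equation*}
\frac1N\sum_i\log^+|g(c_i,x)|\ge\frac1{2d}\sum_{j\ \rm good}\big[L(E_j(x_0))-(6d+2)\eta\big]-O(1).
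\end{equation*}

By uniform continuity, $L(E_j(x_0))=L(E_j(x))+o(1)$. The discarded parameters and the indices that are not good contribute $O(\eta)+o(1)$ to $\Lambda_N$. Averaging and using (\ref{Cc}) gives $\bar F_N\ge\Lambda_N/2d-O(\eta)-o(1)$. Letting $\epsilon\to0$ proves (\ref{two}).

\emph{Small coupling.} Finally let $v=zv_0$ with $|z|$ small. By (F1), the exponents on the lines $\im\theta=\pm h_0$ exceed $L(E)$ by less than $h_0/2$, uniformly for $|E|\le K$. Estimating the Fourier coefficients on these lines shows that $g(E,\cdot)$ varies by at most $e^{N(L(E)-h_0/3)}$ on the real axis. If $E$ is an eigenvalue, $g(E,\cdot)$ also has a real zero. For $\epsilon<h_0/3$, Eq.~(\ref{Cb}) then forces $L(E)\le2\epsilon$ for large $N$. Hence $\Lambda_N\to0$ for all small $z$, and $0\in U$.

\end{document}
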